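# Sharp incidence bounds for arbitrary branching profiles, and an improved two-ends Furstenberg inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal bound for $\delta$-incidences in the plane in terms of the branching functions of the points on a line and of the lines through a point. No non-concentration hypothesis is needed. A local form of this bound strengthens the two-ends Furstenberg inequality of Wang and Wu, and its curvilinear version by O'Regan, Wu and Yi. The new inequality is optimal for every shading with a concave branching function. For a natural class of two-ends shadings it replaces $\lambda^{1/2}$ by $\lambda^{1/4}$. It also gives the optimal dependence on the two-ends parameters.

## 1. Introduction

### 1.1. Setting and known results

Fix a large constant $C$. Let $L\subset C^2([0,1])$ be a finite, nonempty, $\delta/C$-separated set with $\|f\|_{C^2}\le C$ for $f\in L$, and suppose that
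$$\|f-\tilde f\|_{C^2}\le C\big(|f(x)-\tilde f(x)|+|f'(x)-\tilde f'(x)|\big)\qquad(f,\tilde f\in L,\ x\in[0,1]).\tag{1}$$
This is the transversality condition of [OPY]. The main example is a set of lines with bounded slopes and intercepts.

A *shading* assigns to each $f\in L$ a nonempty set $Y(f)$ of points $(x,y)\in(\delta\mathbb Z)^2$ with $x\in[0,1]$ and $|y-f(x)|\le C\delta$. We call $(L,Y)$ a *configuration*, and put
$$P=\bigcup_{f\in L}Y(f),\qquad I=\{(p,f):p\in Y(f)\},\qquad \operatorname{mult}=\#I/\#P .$$
The *bush* at $p\in P$ is $\{f:p\in Y(f)\}$.

We consider sequences of configurations with $\delta\to0$. We write $A\lessapprox B$ if $A\le\delta^{-o(1)}B$, and $A\approx B$ if $A\lessapprox B\lessapprox A$. A bound valid for all sequences gives the usual bound with a factor $C_\varepsilon\delta^{-\varepsilon}$.

Let $t\in(0,2)$ and $t^*=\min\{t,2-t\}$. The set $L$ is a *Katz–Tao $t$-set* if every ball of radius $r\in[\delta,1]$ contains $\lessapprox(r/\delta)^t$ of its elements. For $0<\varepsilon_2<\varepsilon_1<1$, the shading is *$(\varepsilon_1,\varepsilon_2)$-two-ends* if every $\delta^{\varepsilon_1}$-ball contains $\lessapprox\delta^{\varepsilon_2}\#Y(f)$ points of each $Y(f)$. Put
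$$\lambda=\delta\min_f\#Y(f),\qquad \gamma=\sup_{f,\ z,\ \delta\le r\le1}(\delta/r)^{t^*}\,\#(Y(f)\cap B(z,r)).$$

Under these two hypotheses, Wang and Wu [WW2] proved for lines that
$$\operatorname{mult}\lessapprox\delta^{-t\varepsilon_1/2}\,\lambda^{-1/2}\delta^{(1-t)/2}\gamma^{1/2}.\tag{2}$$
The case $t=1$ is in [WW1]. O'Regan, Wu and Yi [OWY] simplified the proof and obtained the same bound for all families satisfying (1). To my knowledge, (2) is the best known bound under these hypotheses. It rests on the Furstenberg set theorem of Orponen–Shmerkin [OS1] and Ren–Wang [RW].

Related estimates use other hypotheses: Frostman shadings [OS2], quasi-product or rectangular Katz–Tao conditions [DO1], and three-ends conditions [DO2].

### 1.2. New results

A *profile* is a nondecreasing 1-Lipschitz function $g:[0,1]\to[0,1]$ with $g(0)=0$. A collection of sets *has profile $g$* if the following hold uniformly over the collection, for every $a\in[0,1]$:

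- each set has $\approx\delta^{-g(1)}$ elements;
- each set is covered by $\lessapprox\delta^{-g(a)}$ balls of radius $\delta^a$;
- each set has $\lessapprox\delta^{g(a)-g(1)}$ elements in any ball of radius $\delta^a$.

By monotonicity it suffices to check a dense set of $a$, and the bounds are then uniform in $a$. Subsets of size $\approx\delta^{-g(1)}$ inherit the profile. After passing to a subsequence and keeping $\approx\#I$ incidences, the shadings and the bushes always have profiles (Section 2).

Put $u\oplus v=\min\{1,u+v\}$ if $u,v>0$, and $u\oplus v=0$ if $uv=0$. For measurable functions $s,\sigma$ with values in $[0,1]$, define
$$(s\star\sigma)(c)=\operatorname*{ess\,sup}_{0<a<c}\ s(a)\oplus\sigma(c-a).$$

**Theorem 1.** *If the shadings have profile $g$ and the bushes have profile $m$, then*
$$\frac{\#P\,\#L}{\#I}\gtrapprox\delta^{-\int_0^1g'\star m'}.\tag{3}$$
*For every pair of profiles $(g,m)$, some sequence of configurations of lines attains this bound.*

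The exponent is the area, inside the unit square, of the essential Minkowski sum of the regions under the graphs of $g'$ and $m'$. The Szemerédi–Trotter numerology would instead give the sum $g(1)+m(1)$ of the two areas.

We turn to Katz–Tao sets. For $\mu\in[0,1]$, let $\mathcal D_\mu$ be the set of measurable $\sigma:[0,1]\to[0,1]$ with $\int_0^x\sigma\ge\mu x$ for all $x\in[0,1]$. Put
$$\Gamma(s,\mu)=\inf_{\sigma\in\mathcal D_\mu}\int_0^1s\star\sigma .$$
For an interval $J\subset[0,1]$ with left endpoint $a$, put
$$\nu_t(g,J)=\sup\big\{\mu\in[0,1]:\ \mu+\Gamma\big(g'(a+T\,\cdot),\mu\big)\le t\ \text{ for some }T\in(0,|J|]\big\}.$$
Finally, let
$$\mathcal M_t(g)=\inf\sum_J|J|\,\nu_t(g,J),$$
where the infimum is over finite partitions of $[0,1]$ into intervals.

For shadings with profile $g$, the main factor in (2) is $\lambda^{-1/2}\delta^{(1-t)/2}\gamma^{1/2}\approx\delta^{-W_t(g)}$, where
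$$W_t(g)=\tfrac12\Big(t-\min_{0\le a\le1}\big[g(a)+t^*(1-a)\big]\Big).$$

**Theorem 2.** *Let $g$ be any profile.*

*(a) If $L$ is a Katz–Tao $t$-set and the shadings have profile $g$, then $\operatorname{mult}\lessapprox\delta^{-\mathcal M_t(g)}$.*

*(b) We have $\mathcal M_t(g)\le W_t(g)+t^*a_0/2$, where $a_0=\max\{a:g(a)=0\}$.*

*(c) If $g$ is concave, then $\mathcal M_t(g)=\sup\{\mu:\mu+\Gamma(g',\mu)\le t\}$, and the bound in (a) is attained by lines.*

The gain over (2) can be a large power of $\delta$.

**Theorem 3.** *Let $g$ be a concave, strictly increasing profile with $g'(0+)=1$ and $d=g(1)<1$. For $d\le t\le2-d$,*
$$\mathcal M_t(g)\le\frac{(t-d)^2}{4(1-d)},\qquad\text{whereas}\qquad W_t(g)=\frac{t-d}{2}.$$
*Equality holds when $g'=1$ on $(0,\alpha)$ and $g'=s_0$ on $(\alpha,1)$, for any $\alpha,s_0\in(0,1)$.*

The improvement is strict for all $d<t<2-d$. At $t=1$ it reads
$$\#\bigcup_fY(f)\gtrapprox\lambda^{1/4}\sum_f\#Y(f),$$
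where (2) gives only $\lambda^{1/2}$.

We also improve (2) with no additional hypothesis.

**Corollary 4.** *If $L$ is a Katz–Tao $t$-set and $Y$ is $(\varepsilon_1,\varepsilon_2)$-two-ends, then*
$$\operatorname{mult}\lessapprox\delta^{-t^*(\varepsilon_1-\varepsilon_2)/2}\,\lambda^{-1/2}\delta^{(1-t)/2}\gamma^{1/2}.$$
*The exponent $t^*(\varepsilon_1-\varepsilon_2)/2$ is optimal for all $t,\varepsilon_1,\varepsilon_2$.*

I do not know whether Theorem 2(a) is optimal for every non-concave profile.

### 1.3. Method and inputs

We count incidences in anisotropic boxes of phase space. Branching functions of this kind were used by Cohen, Pohoata and Zakharov [CPZ]. The key new step is the telescoping inequality (8). At each tube width, it lets us use the most favourable tube length, independently of the choices at other widths.

The choice of scales in Theorem 2(b) is the usual multiscale decomposition of [S, WW2]. Our examples are multiscale versions of the classical grid examples. We use two external theorems.

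Write $|E|_\Delta$ for the $\Delta$-covering number. A nonempty set $E$ is a $(\Delta,s,A)$-set if $|E\cap B(z,r)|_\Delta\le Ar^s|E|_\Delta$ for all $z$ and all $r\in[\Delta,1]$.

**Furstenberg set theorem** ([RW, Theorem 4.1], in its standard dual form). *Given $s\in(0,1]$, $\tau\in(0,2]$ and $\varepsilon>0$, there is $\eta>0$ such that the following holds for small $\Delta$. Let $\mathcal L$ be a $(\Delta,\tau,\Delta^{-\eta})$-set of lines, in a fixed bounded region of slope–intercept space. For each $\ell\in\mathcal L$, let $Z_\ell$ be a $(\Delta,s,\Delta^{-\eta})$-set, in a fixed bounded region and within $O(\Delta)$ of $\ell$, with $|Z_\ell|_\Delta\ge M$. Then*
$$\Big|\bigcup_\ell Z_\ell\Big|_\Delta\ge M\Delta^{\varepsilon-\min\{\tau,(s+\tau)/2,1\}}.$$

**Mann's theorem** [M]. *Let $E,E'\subset\mathbb Z_{\ge0}$ contain $0$. If $\#(E\cap[1,k])\ge\alpha k$ and $\#(E'\cap[1,k])\ge\mu k$ for $k=1,\dots,n$, then $\#((E+E')\cap[1,n])\ge\min\{1,\alpha+\mu\}\,n$.*

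## 2. Limiting entropies

A *variable* is a map defined on $I$, one for each term of the sequence. Its nonempty level sets are its *cells*. To prove an asymptotic inequality it suffices to prove it along some subsequence of every subsequence, so we pass to subsequences freely.

**Lemma 5.** *Fix countably many variables. Along a subsequence there are sets $I'\subset I$ with $\#I'\approx\#I$, and numbers $H(U)$ for all finite tuples $U$ of these variables, such that every $U$-cell of $I'$ has $\approx\delta^{H(U)}\#I'$ elements.*

*Proof.* Enumerate the tuples as $U_1,U_2,\dots$. By (1), $\#I\lesssim\delta^{-3}$. Let $r\to\infty$ so slowly that $D=(1+\log_2\#I)^r$ satisfies $rD\approx1$.

Pigeonholing gives numbers $d_1,\dots,d_r$ and a set $I_1\subset I$ with $\#I_1\ge\#I/D$, such that every $U_i$-cell of $I$ meeting $I_1$ has size in $[d_i,2d_i)$. There are at most $\#I/d_i$ such cells.

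Repeatedly delete from $I_1$ any $U_i$-cell, $i\le r$, that has fewer than $d_i/(2rD)$ surviving elements. This removes at most $\#I/(2D)$ elements. The $U_i$-cells of the remaining set $I'$ all have size $\approx d_i$. A diagonal subsequence makes all the exponents converge. ∎

We now work on $I'$. Put $H(V\mid U)=H(U,V)-H(U)$. Then $U$ takes $\approx\delta^{-H(U)}$ values, and $V$ takes $\approx\delta^{-H(V\mid U)}$ values on every $U$-cell.

Write $U\succeq V$ if $V$ takes $O(1)$ values on each $U$-cell, and $U\asymp V$ if also $V\succeq U$. If $U\succeq V$, then each $U$-cell is covered by $O(1)$ cells of $V$. Hence
$$U\succeq V\quad\Longrightarrow\quad H(V\mid U)=0\ \text{ and }\ H(W\mid U)\le H(W\mid V)\text{ for all }W.\tag{4}$$

Fix a countable $\mathbb Q$-subspace of $\mathbb R$ containing $1$, and call its elements *admissible*. It may be chosen to contain any prescribed finite set. Write $[u]_a=\delta^a\lfloor\delta^{-a}u\rfloor$. For an incidence $(p,f)$ with $p=(x,y)$, our variables are $p$, $f$ and
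$$X_a=[x]_a,\qquad\Lambda_b=\big([f(0)]_b,[f'(0)]_b\big),\qquad B_{a,b}=\big(X_a,\ \Lambda_b,\ [f(X_a)]_{a+b}\big).$$
Here $a,b\in[0,1]$ are admissible, and $a+b\le1$ in the last definition. Thus $B_{a,b}$ records a curved $\delta^a\times\delta^{a+b}$ tube through $p$ that follows $f$. Put $F(a,b)=H(B_{a,b})$.

The shadings and bushes of $I'$ have the profiles
$$g(a)=H(X_a\mid f),\qquad m(b)=H(\Lambda_b\mid p),$$
extended by continuity. The function $m$ is 1-Lipschitz because, by (1), curves through $p$ are determined at each scale $\ge\delta$ by their slopes at $p$. If $I$ already had profiles, then $I'$ has the same ones, because the average sizes of shadings and bushes drop by at most a factor $\delta^{o(1)}$.

Since $(X_a,f)\succeq B_{a,b}$, (4) gives
$$H(X_{a+r}\mid B_{a,b})\ge g(a+r)-g(a).\tag{5}$$

**Lemma 6.** *Whenever the variables are defined and $h\ge0$:*

1. *$B_{a',b'}\succeq B_{a,b}$ if $a'\ge a$ and $b'\ge b$.*
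2. *$(B_{a,b+h},X_{a+h})\succeq B_{a+h,b}$ and $(B_{a+h,b},\Lambda_{b+h})\succeq B_{a,b+h}$.*
3. *$B_{1,0}\asymp p$, $B_{0,b}\asymp\Lambda_b$ and $\Lambda_1\asymp f$.*
4. *$F$ is Lipschitz, and 2-Lipschitz in $b$. The function $u\mapsto H(\Lambda_{b+u}\mid B_{a+T,b})$ is nondecreasing and 1-Lipschitz on $[0,T]$.*

*Proof.* Let $a\le a'$, and take two incidences with the same $X_a$, $X_{a'}$ and $\Lambda_{b'}$. By (1), the difference $\phi$ of their curves has $\|\phi\|_{C^2}\lesssim\delta^{b'}$. Therefore
$$\phi(X_a)=\phi(X_{a'})+O(\delta^{a+b'}).$$
This gives (i). With $a'=a+h$ and $b'=b+h$ it gives (ii). Part (iii) follows from (1) and the separation of $L$.

On a $B_{a,b}$-cell, $f(X_a)$ and $f'(X_a)$ lie in intervals of lengths $O(\delta^{a+b})$ and $O(\delta^b)$. By (1), refining both by a factor $\delta^h$ determines $B_{a,b+h}$ up to $O(1)$ choices. So $0\le F(a,b+h)-F(a,b)\le2h$. By (ii), $0\le F(a+h,b)-F(a,b)\le3h$.

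On a $(B_{a+T,b},\Lambda_{b+u})$-cell, $f(X_{a+T})$ is known to within $\delta^{b+T}$, and $f'(X_{a+T})$ to within $O(\delta^{b+u})$. So $\Lambda_{b+u+h}$ takes $O(\delta^{-h})$ values there when $u+h\le T$. ∎

We extend the functions in (iv) to real arguments by continuity.

## 3. The key inequality

For admissible $a,b\ge0$ and $h>0$ with $a+b+h\le1$, put
$$S=H(X_{a+h}\mid B_{a,b+h}),\qquad\Sigma=H(\Lambda_{b+h}\mid B_{a+h,b}).$$
By Lemma 6(ii), both $F(a,b+h)+S$ and $F(a+h,b)+\Sigma$ equal $H(B_{a+h,b},B_{a,b+h})$. We may therefore define $K$ by
$$F(a+h,b)-F(a,b)=S+K,\qquad F(a,b+h)-F(a,b)=\Sigma+K.\tag{6}$$
By (4), $K=H(B_{a+h,b}\mid B_{a,b})-H(B_{a+h,b}\mid B_{a,b+h})\ge0$.

**Lemma 7.** *Given $s\in(0,1]$, $\tau\in(0,2]$ and $\varepsilon>0$, there is $\eta>0$ with the following property. Suppose that $h\le a$ and that, for $0\le r\le h$,*
$$F(a,b+r)-F(a,b)\ge\tau r-\eta h,\qquad g(a+r)-g(a)\ge sr-\eta h.$$
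*Then $K/h\ge\min\{\tau,(s+\tau)/2,1\}-\varepsilon$.*

*Proof.* Put $\Delta=\delta^h$. Fix a $B_{a,b}$-cell $Q$, with $X_a=x_0$ on $Q$, and a curve $f_0$ occurring in $Q$. For $(p,f)\in Q$ with $p=(x,y)$, let $\phi=f-f_0$ and
$$\hat p=(\xi,\omega)=\Big(\frac{x-x_0}{\delta^a},\frac{y-f_0(x)}{\delta^{a+b}}\Big),\qquad \hat f=(u,v)=\Big(\frac{\phi'(x_0)}{\delta^b},\frac{\phi(x_0)}{\delta^{a+b}}\Big).$$
These vectors are bounded. Since $\|\phi\|_{C^2}\lesssim\delta^b$, Taylor's formula gives
$$\omega=u\xi+v+O(\delta^a+\delta^{1-a-b})=u\xi+v+O(\Delta).$$

On $Q$, up to $O(1)$ choices, knowing $\hat f$ to accuracy $\delta^r$ is the same as knowing $B_{a,b+r}$. Likewise, knowing $\xi$ to accuracy $\delta^r$ is the same as knowing $X_{a+r}$. Also $B_{a+h,b}$ determines $\hat p$ to accuracy $O(\Delta)$, so $|\hat p(Q)|_\Delta\lessapprox\delta^{-S-K}$.

Let $\mathcal L=\hat f(Q)$. For admissible $r\in[0,h]$,
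$$|\mathcal L\cap B(z,\delta^r)|_\Delta\lessapprox\delta^{F(a,b+r)-F(a,b)}|\mathcal L|_\Delta .$$
For each $\ell\in\mathcal L$, choose a $(B_{a,b},B_{a,b+h})$-cell $Q_\ell\subset Q$ with $\ell\in\hat f(Q_\ell)$, and put $Z_\ell=\hat p(Q_\ell)$. Then $Z_\ell$ lies within $O(\Delta)$ of the line $\ell$, and $|Z_\ell|_\Delta\approx\delta^{-S}$. By (5),
$$|Z_\ell\cap B(z,\delta^r)|_\Delta\lessapprox\delta^{H(X_{a+r}\mid B_{a,b+h})}|Z_\ell|_\Delta\le\delta^{g(a+r)-g(a)}|Z_\ell|_\Delta .$$

Use these bounds on a finite admissible grid of values of $r$ with mesh at most $\eta h$. For small $\delta$, they show that $\mathcal L$ is a $(\Delta,\tau,\Delta^{-4\eta})$-set and that each $Z_\ell$ is a $(\Delta,s,\Delta^{-4\eta})$-set. If $\eta$ is small, the Furstenberg set theorem gives
$$\delta^{-S-K}\gtrapprox\delta^{-S}\Delta^{\varepsilon-\min\{\tau,(s+\tau)/2,1\}}.\qquad∎$$

**Proposition 8.** *Let $a,b\ge0$ and $T>0$ be admissible, with $a+b+T\le1$. Put $w(u)=H(\Lambda_{b+u}\mid B_{a+T,b})$. Then, for every $z\in[0,T]$,*
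$$F(a,b+T)-F(a,b+z)\ge w(T)-w(z)+\int_0^{T-z}g'(a+\cdot)\star w'(z+\cdot).$$

*Proof.* The integral equals
$$\int_z^T\operatorname*{ess\,sup}_{z<v<c}\ g'(a+c-v)\oplus w'(v)\,dc .$$
By monotone convergence it is right-continuous in $z$. So we may assume that $z<T$ is admissible.

*Step 1: telescoping.* Let $n$ be a positive integer and $h=(T-z)/n$. For $i,j\ge0$ with $i+j\le n-1$, let $S_{ij},\Sigma_{ij},K_{ij}$ be the quantities in (6) at the point $(a+ih,\,b+z+jh)$.

By (4) and Lemma 6(i), $S_{ij}$ is nonincreasing in $j$, and $\Sigma_{ij}$ is nonincreasing in $i$. By Lemma 6(i) and (ii),
$$(B_{a+T,b},\Lambda_{b+z+jh})\succeq B_{a+(n-j)h,\,b+z+jh}\succeq B_{a+(i+1)h,\,b+z+jh}.$$
Hence (4) gives
$$\Sigma_{ij}\ge w(z+(j+1)h)-w(z+jh).\tag{7}$$

Let $i+j\le n-2$. Use (6) to compute the increment of $F$ from the grid point $(i,j)$ to $(i+1,j+1)$ along the two routes around the square. This gives
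$$S_{ij}+K_{ij}+\Sigma_{i+1,j}+K_{i+1,j}=\Sigma_{ij}+K_{ij}+S_{i,j+1}+K_{i,j+1}.$$
Since $S_{i,j+1}\le S_{ij}$, we obtain
$$K_{i+1,j}-K_{i,j+1}\le\Sigma_{ij}-\Sigma_{i+1,j}.$$
The right side is nonnegative. Moving along an antidiagonal therefore gives
$$\max_{i+j=k}K_{ij}\le K_{0k}+\sum_{i+j=k-1}(\Sigma_{ij}-\Sigma_{i+1,j}).$$
Sum over $0\le k\le n-1$. The last sums telescope in $i$, so by (6) and (7),
$$\begin{aligned}\sum_{k=0}^{n-1}\max_{i+j=k}K_{ij}&\le\sum_{j=0}^{n-1}\big(K_{0j}+\Sigma_{0j}-\Sigma_{n-1-j,j}\big)\\&\le F(a,b+T)-F(a,b+z)-\big(w(T)-w(z)\big).\end{aligned}\tag{8}$$

*Step 2: the limit $n\to\infty$.* The left side of (8) is $\int_0^{T-z}\kappa_n$, where
$$\kappa_n(c)=h^{-1}\max_{i+j=\lfloor c/h\rfloor}K_{ij}\ge0.$$
Take $u,v>0$ with $u+v<T-z$ such that $F$ is differentiable at $(a+u,b+z+v)$, and such that $s=g'(a+u)$ and $\sigma=w'(z+v)$ exist. By Rademacher's theorem, almost every pair qualifies. We claim that
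$$\liminf_n\kappa_n(u+v)\ge s\oplus\sigma.\tag{9}$$

We may assume $s,\sigma>0$. Let $\tau=\partial_bF(a+u,b+z+v)\le2$. Choose $i=\lfloor u/h\rfloor$ and $j=\lfloor(u+v)/h\rfloor-i$. Then $|ih-u|\le h$ and $|jh-v|\le h$. Put $\kappa=\liminf_nK_{ij}/h$.

By differentiability, (6) and (7),
$$K_{ij}+\Sigma_{ij}=\tau h+o(h),\qquad\Sigma_{ij}\ge\sigma h-o(h).$$
Thus $\tau\ge\kappa+\sigma>0$. Differentiability also shows that, for any $\eta>0$ and all large $n$, the hypotheses of Lemma 7 hold at $(a+ih,b+z+jh)$. Hence
$$\kappa\ge\min\Big\{\tau,\frac{s+\tau}2,1\Big\}\ge\min\Big\{\kappa+\sigma,\frac{s+\kappa+\sigma}2,1\Big\}.$$
Since $\sigma>0$, this forces $\kappa\ge\min\{s+\sigma,1\}$, which proves (9).

By Fubini's theorem, (9) implies $\liminf_n\kappa_n\ge g'(a+\cdot)\star w'(z+\cdot)$ almost everywhere. Fatou's lemma and (8) finish the proof. ∎

## 4. The incidence bounds

**Proof of (3).** Apply Proposition 8 with $a=b=z=0$ and $T=1$. By Lemma 6(iii), $w=m$, $F(0,0)=0$ and $F(0,1)=H(f)$. So
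$$\#L\gtrapprox\delta^{-m(1)-\int_0^1g'\star m'}.$$
Since $\#I/\#P\approx\delta^{-m(1)}$, this is (3). ∎

**Proof of Theorem 2(a).** Fix a partition of $[0,1]$, and arrange that its endpoints are admissible. Define
$$\Phi(a)=\min_{0\le b\le1-a}\big[F(a,b)+t(1-a-b)\big].$$
Then $\Phi(1)=H(p)$. The Katz–Tao condition gives $F(0,1)-F(0,b)\le t(1-b)$, so $\Phi(0)=H(f)$. We claim that every interval $J=[a,a+T]$ of the partition satisfies
$$\Phi(a+T)\ge\Phi(a)+g(a+T)-g(a)-T\nu_t(g,J).\tag{10}$$

Fix $\mu>\nu_t(g,J)$ and an admissible $b\in[0,1-a-T]$. Let $w$ be as in Proposition 8. By (6) with $h=T$, and by (5),
$$F(a+T,b)\ge F(a,b+T)-w(T)+g(a+T)-g(a).\tag{11}$$
Let $z$ minimize $w(z)-\mu z$ on $[0,T]$. Since $w(0)=0$, we have $w(z)\le\mu z$. We show that
$$F(a,b+T)-w(T)\ge F(a,b+z)+t(T-z)-\mu T.\tag{12}$$

If $z=T$, this is immediate. If $z<T$, minimality gives $\mu\le1$ and $w'(z+(T-z)\,\cdot)\in\mathcal D_\mu$. After rescaling, the integral in Proposition 8 is therefore at least
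$$(T-z)\,\Gamma\big(g'(a+(T-z)\,\cdot),\mu\big)\ge(T-z)(t-\mu),$$
because $\mu>\nu_t(g,J)$. Together with $w(z)\le\mu z$, this gives (12).

Combine (11) and (12), and add $t(1-a-T-b)$ to both sides:
$$F(a+T,b)+t(1-a-T-b)\ge\Phi(a)+g(a+T)-g(a)-\mu T .$$
Taking the infimum over $b$ and letting $\mu\downarrow\nu_t(g,J)$ proves (10).

Summing (10) gives $H(p)\ge H(f)+g(1)-\sum_J|J|\,\nu_t(g,J)$. Since $\#I\approx\delta^{-H(f)-g(1)}$ and $\#P\gtrapprox\delta^{-H(p)}$, and the partition was arbitrary, the result follows. ∎

## 5. Sumsets and examples

We first model the operation $\star$ by ordinary sumsets.

**Lemma 9.** *Let $s,\sigma:[0,1]\to[0,1]$ be measurable, and let $\varepsilon>0$. There are finite unions of open intervals $A,A'\subset[0,1]$ such that, for all $z\in[0,1]$,*
$$\Big||A\cap[0,z]|-\int_0^zs\Big|\le\varepsilon,\qquad\Big||A'\cap[0,z]|-\int_0^z\sigma\Big|\le\varepsilon,$$
$$|(A+A')\cap[z,1]|\le\int_z^1s\star\sigma+\varepsilon .$$

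*Proof.* By the theorems of Lusin and Lebesgue, there is a compact set $Z\subset(0,1)$ of points of approximate continuity of $s$ such that $s|_Z$ is positive and continuous, and $\int_{[0,1]\setminus Z}s<\varepsilon/2$. Choose $Z'$ in the same way for $\sigma$. Approximate continuity gives
$$(s\star\sigma)(a+b)\ge s(a)\oplus\sigma(b)\qquad(a\in Z,\ b\in Z',\ a+b\le1).$$
With the convention $\sup\emptyset=0$, put
$$q_n(c)=\sup\{s(a)\oplus\sigma(b):a\in Z,\ b\in Z',\ |a+b-c|\le2/n\}.$$
By compactness, $q_n$ decreases to a limit that is at most $s\star\sigma$.

For $0\le i<n$, let $s_i$ be the supremum of $s$ on $Z\cap[i/n,(i+1)/n]$, and define $\sigma_j$ likewise. Put
$$A=\bigcup_i\Big(\frac in,\frac{i+s_i}n\Big),\qquad A'=\bigcup_j\Big(\frac jn,\frac{j+\sigma_j}n\Big).$$
The step functions with values $s_i$ and $\sigma_j$ converge almost everywhere to $s1_Z$ and $\sigma1_{Z'}$. This gives the first two bounds for large $n$.

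Up to endpoints, $A+A'$ meets $[k/n,(k+1)/n]$ in an initial segment. Its relative length is at most $\max_{i+j\in\{k-1,k\}}s_i\oplus\sigma_j$, and this is at most $q_n$ throughout that interval. So $|(A+A')\cap[z,1]|\le1/n+\int_z^1q_n$. Dominated convergence gives the third bound, uniformly in $z$. ∎

**Proposition 10.** *For any profiles $g$ and $m$, there is a sequence of configurations of lines with shading profile $g$ and bush profile $m$ such that, for each $b\in[0,1]$, every $\delta^b$-ball contains*
$$\lessapprox\delta^{-\int_b^1(m'+g'\star m')}$$
*lines of $L$.*

Taking $b=0$ shows that (3) is attained, which completes the proof of Theorem 1.

*Proof.* Fix $\varepsilon>0$, and take $A,A'$ from Lemma 9 applied to $g',m'$. Let $\delta=2^{-N}$. For a finite union of intervals $E$, define
$$D(E)=\Big\{\sum_{1\le e\le N,\ e/N\in E}c_e2^{-e}:\ c_e\in\{0,1\}\Big\}.$$
This set has profile $a\mapsto|E\cap[0,a]|$. Put
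$$L=\{x\mapsto\theta x+\beta:\ \theta\in D(A'),\ \beta\in D(A+A')\},$$
$$Y(f)=\{(x,\delta\lfloor f(x)/\delta\rfloor):x\in D(A)\}.$$

Let $(u_i,v_i)$ be the components of $A+A'$. Split the digits of $x$, $\theta$ and $\beta$ according to the components of $A$, $A'$ and $A+A'$, and multiply out. The sum of a component of $A$ and a component of $A'$ lies in a single $(u_i,v_i)$. Hence
$$\theta x+\beta=\sum_iy_i,\qquad y_i\in2^{-\lfloor v_iN\rfloor}\mathbb Z,\qquad0\le y_i\lesssim_\varepsilon\delta^{u_i}.$$
To accuracy $\delta$, the number $y_i$ takes $\lesssim_\varepsilon\delta^{-|(u_i,v_i)\cap[0,1]|}$ values. Therefore $\#P\lessapprox\#D(A)\,\#D(A+A')$, and the average bush has $\gtrapprox\#D(A')$ lines.

Each bush contains at most one line of each slope, and distances within a bush are comparable to differences of slopes. After applying Lemma 5, every remaining shading has size $\approx\#D(A)$ and every remaining bush has size $\approx\#D(A')$. They therefore have the profiles of $D(A)$ and $D(A')$, which are within $\varepsilon$ of $g$ and $m$.

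Finally, a $\delta^b$-ball contains $\lessapprox\delta^{-|A'\cap[b,1]|-|(A+A')\cap[b,1]|}$ lines. By Lemma 9, this is the required bound up to a factor $\delta^{-3\varepsilon}$. Take a diagonal sequence with $\varepsilon\to0$. ∎

**Lemma 11.** *If $\alpha,\mu>0$, $s\in\mathcal D_\alpha$ and $\sigma\in\mathcal D_\mu$, then $\int_0^1s\star\sigma\ge\min\{1,\alpha+\mu\}$.*

*Proof.* Let $\varepsilon>0$ be small, and take $A,A'$ from Lemma 9 with error $\varepsilon^2$. For large $N$, the set $E=\{e\in\mathbb Z:e/N\in A\}$ satisfies
$$\#(E\cap[1,k])\ge\alpha k-2\varepsilon^2N\qquad(0\le k\le N).$$
Let $k_0\in\{0,\dots,N\}$ minimize $\#(E\cap[1,k])-(\alpha-\varepsilon)k$. The minimum is at most $0$, so $k_0\le2\varepsilon N$. Minimality also gives
$$\#(E\cap(k_0,k_0+k])\ge(\alpha-\varepsilon)k\qquad(1\le k\le N-k_0).$$
In particular $k_0+1\in E$. Thus
$$E_0:=\{0\}\cup\big((E-k_0)\cap[1,\infty)\big)\subset E-k_0+\{-1,0\}.$$

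Define $E',k_0',E_0'$ in the same way from $A'$ and $\mu$. Mann's theorem for $E_0,E_0'$, with $n=N-k_0-k_0'$, gives
$$\min\{1,\alpha+\mu-2\varepsilon\}(1-4\varepsilon)N\le\#\big((E+E'+\{-2,-1,0\})\cap[1,N]\big).$$
Since $A+A'$ is a finite union of intervals, the right side is at most $N|(A+A')\cap[0,1]|+O_\varepsilon(1)$. Let $N\to\infty$ and then $\varepsilon\to0$. ∎

## 6. Evaluating the exponent

**Proof of Theorem 2(b).** Every interval satisfies $\nu_t(g,J)\le\min\{t,1\}=(t+t^*)/2$.

Suppose that $J$ has left endpoint $a$, and that $g(a+u)-g(a)\ge\alpha u$ for $0\le u\le|J|$, where $0<\alpha\le t^*$. Then $g'(a+T\,\cdot)\in\mathcal D_\alpha$ for all $T\le|J|$. By Lemma 11, every positive $\mu$ in the set defining $\nu_t(g,J)$ satisfies $\mu+\min\{1,\alpha+\mu\}\le t$. Hence
$$\nu_t(g,J)\le\max\Big\{0,\ t-1,\ \frac{t-\alpha}2\Big\}=\frac{t-\alpha}2.\tag{13}$$

For $1\le i\le n$, put $\alpha_i=it^*/n$, and let $a_i$ minimize $g(a)-\alpha_ia$ on $[0,1]$. Then $a_1\le\dots\le a_n$, and $g(a_1)\le1/n$. Moreover, (13) holds with $\alpha=\alpha_i$ on any interval starting at $a_i$. Partitioning at these points gives
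$$2\mathcal M_t(g)\le t+t^*a_1-\sum_{i=1}^{n-1}\alpha_i(a_{i+1}-a_i)-t^*(1-a_n).$$
By minimality, $g(a_{i+1})-g(a_i)\le\alpha_{i+1}(a_{i+1}-a_i)$. So the sum is at least $g(a_n)-2/n$, and
$$2\mathcal M_t(g)\le2W_t(g)+t^*a_1+2/n.$$
As $n\to\infty$ we have $g(a_1)\to0$, so $\limsup a_1\le a_0$. ∎

**Proof of Corollary 4.** Pass to $I'$ as in Section 2, and let $g$ be its shading profile. The multiplicity of $I$ is $\lessapprox$ that of $I'$.

Some curve $f$ retains $\gtrapprox\#Y(f)$ points, so $\delta^{-g(1)}\approx\#Y(f)\ge\lambda/\delta$. For each $a$, some $\delta^a$-ball contains $\gtrapprox\delta^{g(a)-g(1)}$ of these points. The two-ends condition therefore gives $g(\varepsilon_1)\ge\varepsilon_2$. Since $g$ is 1-Lipschitz, $a_0\le\varepsilon_1-\varepsilon_2$. The definition of $\gamma$ gives, for every $a$,
$$\gamma\gtrapprox\delta^{t^*(1-a)+g(a)-g(1)}\gtrapprox\lambda\,\delta^{t^*(1-a)+g(a)-1}.$$
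Hence $\delta^{-W_t(g)}\lessapprox\lambda^{-1/2}\delta^{(1-t)/2}\gamma^{1/2}$. The bound now follows from Theorem 2(a) and (b).

For optimality, take $a_0=\varepsilon_1-\varepsilon_2$ and $g(a)=(a-a_0)_+$. Shadings with this profile are $(\varepsilon_1,\varepsilon_2)$-two-ends, and the bound in the corollary has exponent
$$W_t(g)+t^*a_0/2=(t-1)_++t^*a_0.$$
Choose
$$m'=t\,1_{[1-a_0,1]}\quad\text{if }t\le1,\qquad m'=1_{[0,a_0]}+(t-1)1_{(a_0,1]}\quad\text{if }t>1.$$
In the first case $g'\star m'=0$, and in the second $g'\star m'\le1_{[a_0,1]}$. In both cases $m'+g'\star m'\le t$ almost everywhere, and $m(1)=(t-1)_++t^*a_0$. Proposition 10 gives a Katz–Tao $t$-set with $\operatorname{mult}\approx\delta^{-m(1)}$. ∎

**Proof of Theorem 2(c).** The function $s=g'$ is nonincreasing, so $s(T\,\cdot)\ge s$ for $0<T\le1$. Thus $\Gamma(s(T\,\cdot),\mu)\ge\Gamma(s,\mu)$, and
$$\nu:=\nu_t(g,[0,1])=\sup\{\mu:\mu+\Gamma(s,\mu)\le t\}.$$

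Take $\mu$ with $\mu+\Gamma(s,\mu)\le t$, and $\sigma\in\mathcal D_\mu$ with $\int_0^1s\star\sigma\le\Gamma(s,\mu)+\varepsilon$. Replacing $\sigma$ by zero on a final segment, we may assume that $\int_0^1\sigma=\mu$. For $0<b\le1$ we have $\sigma(b\,\cdot)\in\mathcal D_\mu$, so
$$\int_0^b(\sigma+s\star\sigma)\ge b\mu+b\,\Gamma(s(b\,\cdot),\mu)\ge b\big(\mu+\Gamma(s,\mu)\big).$$
Subtracting this from the integral over $[0,1]$ gives
$$\int_b^1(\sigma+s\star\sigma)\le t(1-b)+\varepsilon.$$

Apply Proposition 10 with $m'=\sigma$, and take a diagonal sequence with $\varepsilon\to0$ and $\mu\to\nu$. We obtain a Katz–Tao $t$-set with shading profile $g$ and $\operatorname{mult}\approx\delta^{-\nu}$. Part (a) gives $\nu\le\mathcal M_t(g)$, and the trivial partition gives $\mathcal M_t(g)\le\nu$. ∎

**Proof of Theorem 3.** Let $s$ be the right derivative of $g$. It is positive and nonincreasing on $[0,1)$, and $s(0+)=1$. Put $\varphi=1-s$, so that $\int_0^1\varphi=1-d$. We prove that
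$$\Gamma(s,\mu)\ge1-\big(\sqrt{1-d}-\sqrt\mu\big)_+^2\qquad(0<\mu\le1).\tag{14}$$
The argument is a variant of the transport proof of the Brunn–Minkowski inequality.

Let $\sigma\in\mathcal D_\mu$ and $\zeta=1-s\star\sigma$. It suffices to show that $(\sqrt\mu+\sqrt z)^2\le1-d$ whenever $0<z<\int_0^1\zeta$.

Set $\sigma=0$ at the endpoints and on the null set where it is not approximately continuous. Since $s(0+)=1$, we have $\zeta(b)=0$ whenever $\sigma(b)>0$. Since $s$ is positive and monotone, we also have $(s\star\sigma)(c)\ge\min\{1,s(c-b)+\sigma(b)\}$ for such $b$ and all $c>b$. Thus
$$\sigma\zeta=0,\qquad\sigma(b)+\zeta(c)\le\varphi(c-b)\quad\text{if }b<c,\ \sigma(b)>0,\ \zeta(c)>0.\tag{15}$$

Let $T\in[0,1]$ maximize $\int_0^T\zeta-zT$. Then $T>0$, and $\int_x^T\zeta\ge z(T-x)$ for $x\le T$. Replace $\zeta$ by zero on an initial segment of $[0,T]$, and $\sigma$ by zero on a final segment, so that
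$$\int_0^T\zeta=zT,\qquad\int_0^T\sigma=\mu T.$$
Property (15) persists. For $x\le T$ we now have $\int_0^x\sigma\ge\mu x$ and $\int_0^x\zeta\le zx$. So the Lipschitz function
$$\psi(x)=\int_0^x\Big(\frac\sigma\mu-\frac\zeta z\Big)$$
is nonnegative on $[0,T]$, vanishes at both endpoints, and has total variation $2T$.

By the area formula, for almost every $y>0$ the set $\{\psi>y\}$ has finitely many components $(b,c)$, and each satisfies
$$\psi'(b)=\sigma(b)/\mu>0,\qquad\psi'(c)=-\zeta(c)/z<0.$$
Call these intervals *chords*, and let $\mathcal C_y$ be the set of chords at height $y$. Then $\int\#\mathcal C_y\,dy=T$. Define a measure $\pi$ on chords by
$$\int\chi\,d\pi=\int\sum_{(b,c)\in\mathcal C_y}\chi(b,c)\Big(\frac\mu{\sigma(b)}+\frac z{\zeta(c)}\Big)\,dy.$$
By (15) and the Cauchy–Schwarz inequality,
$$\int\varphi(c-b)\,d\pi\ge(\sqrt\mu+\sqrt z)^2\,T.\tag{16}$$

We claim that $\pi\{c-b>a\}\le T-a$ for $0\le a\le T$. By the area formula, the left side is the Lebesgue measure of the set of endpoints of chords longer than $a$. If there are such chords, choose one, $J$, whose length is within $\varepsilon$ of the infimum of their lengths.

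Any two chords are nested or disjoint. So a chord longer than $a$ with an endpoint in $J$ lies inside $J$, and its endpoints are within $\varepsilon$ of those of $J$. The set of endpoints therefore has measure at most $T-a+2\varepsilon$. This proves the claim.

Since $\varphi$ is nonnegative and nondecreasing, the claim and the layer-cake formula give
$$\int\varphi(c-b)\,d\pi\le\int_0^T\varphi\le T(1-d).$$
Together with (16), this proves (14).

Now suppose that $\mu>0$ and $\mu+\Gamma(s,\mu)\le t\le2-d$. By (14), $\mu\le1-d$ and
$$t\ge\mu+1-\big(\sqrt{1-d}-\sqrt\mu\big)^2=d+2\sqrt{\mu(1-d)}.$$
Theorem 2(c) gives $\mathcal M_t(g)\le(t-d)^2/(4(1-d))$.

Finally, let $s=1$ on $(0,\alpha)$ and $s=s_0$ on $(\alpha,1)$, so that $1-d=(1-\alpha)(1-s_0)$. Put
$$r=\frac{t-d}{2(1-d)}\in[0,1],\qquad\sigma=r(1-s_0)\,1_{[0,\,r(1-\alpha)]},\qquad\mu=r^2(1-d).$$
Then $\sigma\in\mathcal D_\mu$. Beyond the point $\alpha+r(1-\alpha)$ we have $s\star\sigma\le s_0+r(1-s_0)$. Hence
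$$\mu+\Gamma(s,\mu)\le r^2(1-d)+1-(1-r)^2(1-d)=t.$$
By Theorem 2(c), $\mathcal M_t(g)\ge\mu=(t-d)^2/(4(1-d))$. ∎
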